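\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Closed-form correlated hyperangular sturmians for two-electron systems and their exact rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hyperangular sturmians of Abdouraman {\it et al.} must be generated numerically and miss the electron-electron cusp, so that ground state energies converge like an inverse power of the number of channels. For $S$ states, we introduce a Sturm-Liouville problem whose weight is positive and has a Coulomb singularity at each of the three two-particle coalescences. We solve it exactly: its eigenvalues are $(m+1)^2$ and its eigenfunctions are built from Legendre and Jacobi polynomials in ratios of the interparticle distances. For the full Coulomb Hamiltonian, we prove that the energy of every $S$ bound state converges geometrically in the number $n$ of shells retained, with an explicit ratio. For the ground states of H$^-$, He and all helium-like ions, the upper limit of the $n$th root of the error is exactly $3-2\sqrt2$. With $N$ channels, the error is therefore $O(e^{-3.52\sqrt N})$. The proof continues the wave function, with its exponential decay, to an optimal domain of complex hyperangles.
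\end{abstract}

\section{INTRODUCTION}

Hyperspherical coordinates separate the size of a two-electron atom from its shape. They underlie Fock's expansion \cite{Fock} and Macek's adiabatic method \cite{Macek}. Once a hyperangular basis is chosen, the Schr\"odinger equation becomes a system of ordinary differential equations in the hyperradius $R$, and the cost of a calculation is governed by the number $N$ of coupled channels. Hyperspherical harmonics converge slowly because they are smooth where the wave function has cusps. A correlation factor \cite{Haftel} removes the leading singularities but leaves those of higher order.

Macek and Ovchinnikov \cite{MO} proposed angle sturmians, which are orthogonal with respect to the effective charge. Abdouraman {\it et al.} \cite{Source} obtained a practical spectral method from this idea. To keep a weight of fixed sign, they retained only the monopole part of the electronic repulsion. Their functions are much more efficient than hyperspherical harmonics, but they have no known closed form and do not contain the interelectronic distance. The ground state error thus remains limited by the $l_{\max}^{-3}$ law of the partial wave expansion \cite{Hill,Goddard}, and they report five or six digits.

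Faster convergence has been observed with functions of all three distances. Tan \cite{Tan} used polynomials in $(r_1+r_2)/R$ and $r_{12}/R$ and conjectured that they converge factorially. Schwartz \cite{Schwartz} and Grabowski and Chernoff \cite{GC} found nearly exponential convergence in variational and pseudospectral calculations. These findings are numerical. Abramov \cite{Abramov} constructed a hyperangular basis from two-centre Coulomb spheroidal functions, in coordinates that have poles at the three coalescences. On the rigorous side, Fournais {\it et al.} \cite{FHHS} determined the analytic structure of the wave function near a two-particle coalescence. That result is local and gives no rate. We know of no published determination of a geometric convergence ratio for a hyperangular expansion of an interacting two-electron atom.

In this contribution, we give the weight the singularities of the effective charge without requiring it to have the same signs. One such weight leads to an exactly solvable problem (Theorem \ref{thm:basis}). Its solutions form shells $m=0,1,2,\dots$ and do not depend on the nuclear charge $Z$. If $E^{(n)}$ is the coupled-channel energy obtained from the shells $m\le n$, we prove for the ground state of every ion with $Z\ge1$ that
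\begin{equation}
\limsup_{n\to\infty}\,\bigl(E^{(n)}-E\bigr)^{1/n}=3-2\sqrt2=0.1715\ldots \label{main}
\end{equation}
Theorem \ref{thm:rate} also gives an explicit geometric bound for every singlet and triplet $S$ bound state.

Section 2 constructs the basis and continues the wave function to complex hyperangles. Section 3 derives and discusses the convergence rate. An algebraic inequality needed for the continuation is proved in the appendix. We work in atomic units, and $C$ denotes positive constants that may change from line to line.

\section{THEORY}
\subsection{Basic formulae}

Put $r_3=|\vec r_1-\vec r_2|$. The Hamiltonian is
\[
H=-\tfrac12(\triangle_1+\triangle_2)-\frac Z{r_1}-\frac Z{r_2}+\frac1{r_3}.
\]
We consider singlet or triplet $S$ states $\Psi(r_1,r_2,r_3)$ with $H\Psi=E\Psi$ and $E<-Z^2/2$. We write
\[
I=-Z^2/2-E,\qquad \kappa=\sqrt{-2E}=\sqrt{Z^2+2I},
\]
so that $I$ is the ionization energy. With $R^2=r_1^2+r_2^2$, we have $\triangle_1+\triangle_2=\partial_R^2+5R^{-1}\partial_R-R^{-2}\Lambda^2$, where $-\Lambda^2$ is the Laplacian of the hypersphere $S^5$.

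We describe the shape of the atom by normalized perimetric coordinates \cite{Pekeris}:
\[
s=\tfrac12(r_1+r_2+r_3),\qquad x_i=r_i/s,\qquad b_i=1-x_i .
\]
The point $b$ ranges over the triangle $b_i\ge0$, $b_1+b_2+b_3=1$, whose vertices are the coalescences. Three polynomials in $b$ will occur:
\[
q=x_1^2+x_2^2=R^2/s^2,\qquad p=x_1x_2x_3,\qquad v=x_1x_2-Zx_3(x_1+x_2).
\]
On the triangle, $q\ge1/2$. The potential energy equals $v\sqrt q/(Rp)$. Let $\mu$ be the uniform probability measure on the triangle. The volume element $8\pi^2r_1r_2r_3\,dr_1dr_2dr_3$ equals $R^5dR\,d\Omega$, where
\begin{equation}
d\Omega=8\pi^2\,p\,q^{-3}\,d\mu . \label{measure}
\end{equation}

We also use an auxiliary sphere, distinct from the physical hypersphere:
\[
\Sigma=\{z=(z_1,z_2,z_3)\in(\mathbb R^2)^3:\ |z|=1\},\qquad b_i=z_i\cdot z_i .
\]
This classical map \cite{DX} sends the uniform probability measure on $\Sigma$ to $\mu$. We identify functions of $b$ with their lifts to $\Sigma$, write $\|\cdot\|$ for the norm of $L^2(\Sigma)$, and define
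\[
T=1-\tfrac14\triangle_\Sigma .
\]
For any permutation $(i,j,k)$ of $(1,2,3)$, set $x=x_k$ and $\eta=(b_i-b_j)/x_k$. On $\Sigma$, the gradients of $x$ and $\eta$ are orthogonal, with squared lengths $4x(1-x)$ and $4(1-\eta^2)/x$, and $d\mu=x\,dx\,d\eta$. On functions of $b$, it follows that
\begin{equation}
-T=x(1-x)\partial_x^2+(2-3x)\partial_x-1+\frac1x\,\partial_\eta(1-\eta^2)\partial_\eta . \label{T}
\end{equation}

\subsection{Spectral analysis of the solution}
\subsubsection{Hyperangular sturmian functions}

Our weight is
\[
w=\frac{R^4}{s\,r_1r_2r_3}=\frac{q^2}{p}.
\]
It is positive and depends on the hyperangles only. Near the coalescence $r_i=0$, it behaves like a multiple of $R/r_i$.

\begin{theorem}\label{thm:basis}
For $0\le l\le m$, let $\phi_{m,l}=(R/s)\,Q_{m,l}$, where
\[
Q_{m,l}=\sqrt{(m+1)(2l+1)}\,\Bigl(\frac{r_3}{s}\Bigr)^{l}P_l\Bigl(\frac{r_2-r_1}{r_3}\Bigr)P^{(0,2l+1)}_{m-l}\Bigl(\frac{2r_3}{s}-1\Bigr).
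\]
Then
\begin{equation}
(\Lambda^2+3)\phi_{m,l}=(m+1)^2\,w\,\phi_{m,l},\qquad
\int\phi_{m,l}\,w\,\phi_{m',l'}\,d\Omega=8\pi^2\delta_{mm'}\delta_{ll'} . \label{SL}
\end{equation}
These functions are complete in the rotation invariant subspaces of $L^2(w\,d\Omega)$ and of the Sobolev space $H^1(S^5)$. Electron exchange multiplies $\phi_{m,l}$ by $(-1)^l$.
\end{theorem}

\begin{proof}
Fix $\vec r_2$ and use the prolate spheroidal coordinates $\xi=(r_1+r_3)/r_2$ and $\eta=(r_1-r_3)/r_2$ for electron 1. On axially symmetric functions,
\[
r_1r_3\,\triangle_1=\partial_\xi(\xi^2-1)\partial_\xi+\partial_\eta(1-\eta^2)\partial_\eta .
\]
With $x=x_2=2/(\xi+1)$, the first term is $x^2\partial_x(1-x)\partial_x$, and $\eta=(b_3-b_1)/x$. Applying this operator to $f(b)/s=xf/r_2$ and comparing with (\ref{T}) gives
\[
\triangle_1\frac fs=-\frac{r_2^2}{s\,r_1r_2r_3}\,\frac{Tf}{s}.
\]
The same formula holds for $\triangle_2$, with $r_1^2$ in the numerator. Since $f/s=R^{-1}\sqrt q f$, we also have $(\triangle_1+\triangle_2)(f/s)=-R^{-3}(\Lambda^2+3)(\sqrt q f)$. Hence
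\begin{equation}
(\Lambda^2+3)(\sqrt q\,f)=w\sqrt q\;Tf . \label{intertwine}
\end{equation}

Now take $x=x_3$ in (\ref{T}). For $f=x^lP_l(\eta)J(x)$, the equation $Tf=(m+1)^2f$ becomes
\[
x(1-x)J''+[2l+2-(2l+3)x]J'+(m-l)(m+l+2)J=0,
\]
which is solved by $P^{(0,2l+1)}_{m-l}(2x-1)$. Thus $TQ_{m,l}=(m+1)^2Q_{m,l}$. The $Q_{m,l}$ are Proriol's polynomials \cite{Proriol,DX}. They have degree $m$ in $b$ and form an orthonormal basis of $L^2(\mu)$. Because $wq\,d\Omega=8\pi^2d\mu$ by (\ref{measure}), we obtain (\ref{SL}) and completeness in $L^2(w\,d\Omega)$.

The $\phi_{m,l}$ are Lipschitz continuous and the coalescence sets have codimension three, so the differential equation holds weakly on all of $S^5$. Hardy's inequality gives $H^1(S^5)\subset L^2(w\,d\Omega)$. An invariant $H^1$ function orthogonal to every $\phi_{m,l}$ for the form of $\Lambda^2+3$ is therefore orthogonal to them in $L^2(w\,d\Omega)$, and vanishes. The exchange symmetry is that of $P_l$.
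\end{proof}

\subsubsection{Matrix formulation of the Schr\"odinger equation}

We write
\begin{equation}
\Psi=\frac{f(R,b)}{s}=\frac1R\sum_{m,l}F_{m,l}(R)\,\phi_{m,l},\qquad f_m=\sum_lF_{m,l}\,Q_{m,l}, \label{expansion}
\end{equation}
with $l$ even for singlets and odd for triplets. By (\ref{intertwine}), the Schr\"odinger equation reads
\begin{equation}
Tf=\frac p{q^2}\bigl(R^2\partial_R^2+3R\partial_R-\kappa^2R^2\bigr)f-\frac{2Rv}{q^{3/2}}\,f . \label{SE}
\end{equation}
More precisely, testing $H\Psi=E\Psi$ against $\phi_{m,l}$ times a radial test function gives the $Q_{m,l}$ component of (\ref{SE}). The equation therefore holds on the whole of $\Sigma$. Its coefficients are real analytic there, since all three Coulomb singularities have been absorbed by the weight. The operator $T$ is diagonal, and the channels are coupled by the matrices of $p/q^2$ and $v/q^{3/2}$, which do not depend on $R$.

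Let $\mathcal V_n$ be the closed subspace of $H^1(\mathbb R^6)$ formed by the expansions (\ref{expansion}) of the given spin with $m\le n$. It has $N=\lfloor (n+2)^2/4\rfloor$ channels for singlets and $N=\lfloor (n+1)^2/4\rfloor$ for triplets. By Theorem \ref{thm:basis}, Hardy's inequality in $\mathbb R^6$ and the boundedness of $1/w$, the $H^1$ distance $d_n(\Psi)$ from $\Psi$ to $\mathcal V_n$ satisfies
\begin{align}
d_n(\Psi)^2&\le C\sum_{m>n}\int_0^\infty\Bigl\{\bigl[(m+1)^2+R^2\bigr]\|f_m\|^2+\|R\partial_Rf_m\|^2\Bigr\}R\,dR, \label{dup}\\
d_n(\Psi)^2&\ge C^{-1}\sum_{m>n}\int_0^\infty\|f_m\|^2R\,dR . \label{dlow}
\end{align}

\subsection{Continuation to complex hyperangles}
\subsubsection{Complex domains}

The decay of an eigenfunction expansion is determined by the complex tube to which its sum extends \cite{Boutet}. On a sphere, this is elementary. For $z\in\mathbb C^6$ with $z\cdot z=1$, define $\lambda(z)\ge0$ by $\cosh\lambda(z)=|z|^2$. Let $\Sigma_\lambda=\{z:\lambda(z)<\lambda\}$. The map $z\mapsto b$ sends $\Sigma_\lambda$ onto the convex domain
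\[
B_\lambda=\{b\in\mathbb C^3:\ b_1+b_2+b_3=1,\ |b_1|+|b_2|+|b_3|<\cosh\lambda\}.
\]
Let $Y$ be a spherical harmonic of degree $j$ on $\Sigma$, and let $G_{[j]}$ be the component of degree $j$ of a holomorphic function $G$ on $\Sigma_\lambda$. Then
\begin{equation}
|Y(z)|\le(j+1)^2e^{j\lambda(z)/2}\|Y\|,\qquad \|G_{[j]}\|\le(j+1)^3e^{-j\lambda/2}\sup_{\Sigma_\lambda}|G| . \label{BW}
\end{equation}
To see this, write $z=\mathbf e\cos t+\mathbf e'\sin t$ with $\mathbf e,\mathbf e'$ real and orthonormal and $t=i\lambda(z)/2$. The first bound is Bernstein's growth estimate for a trigonometric polynomial of degree $j$ in $t$, combined with $\max_\Sigma|Y|\le(j+1)^2\|Y\|$. For the second, the Funk-Hecke formula shows that averaging over $\mathbf e'$ multiplies $G_{[j]}(\mathbf e)$ by the Gegenbauer ratio $C_j^{(2)}(\cos t)/C_j^{(2)}(1)$. This identity continues to $|\Im t|<\lambda/2$, and for imaginary $t$ the ratio is at least $e^{j|t|}/(j+1)^3$. Note that $f_m=f_{[2m]}$.

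The polynomial $q$ has a simple zero at
\[
b^*=\bigl(\tfrac{1+i}2,\tfrac{1-i}2,0\bigr),\qquad |b_1^*|+|b_2^*|+|b_3^*|=\sqrt2 .
\]
Accordingly, we set
\[
\lambda_0=\ln(1+\sqrt2),\qquad \eps_0=\tfrac12(\sqrt2-1),\qquad\text{so that}\quad\cosh\lambda_0=1+2\eps_0=\sqrt2 .
\]
The following lemma is proved in the appendix.

\begin{lemma}\label{lem:alg}
Let $0<\eps\le\eps_0$ and $M(\eps)=\eps(1+\eps)/(1+\eps^2)^2$. If $b\in\mathbb C^3$ satisfies $\sum b_i=1$ and $\sum|b_i|<1+2\eps$, then $\Re q>0$, and $p+M'q^2\ne0$ for every real $M'\ge M(\eps)$.
\end{lemma}

In particular, the coefficients of (\ref{SE}) are holomorphic on $\Sigma_{\lambda_0}$. Define $\lambda_*>0$ by
\begin{equation}
\cosh\lambda_*=\min\Bigl\{\sqrt2,\ 1+\frac{2\sqrt{2I}}{Z}\Bigr\}. \label{lstar}
\end{equation}

\begin{proposition}\label{prop}
For each $\lambda<\lambda_*$, there is a $\delta>0$ such that $f$ extends holomorphically to $\{|\arg R|<\delta\}\times\Sigma_\lambda$ and satisfies $|f|\le Ce^{-\delta|R|}$ there.
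\end{proposition}

The rest of this section proves the proposition. We first turn exponential decay into boundedness by adding a variable $y$. The function $U=e^{i\kappa y}f$ satisfies
\begin{equation}
\Bigl[\tfrac14\triangle_\Sigma-1+\frac p{q^2}\bigl(R^2\partial_R^2+R^2\partial_y^2+3R\partial_R\bigr)+\frac{2iv}{\kappa q^{3/2}}R\partial_y\Bigr]U=0. \label{U}
\end{equation}
Here $R^2(\partial_R^2+\partial_y^2)$ is the Laplacian of the hyperbolic plane, the geometric counterpart of the Kontorovich-Lebedev transform used in \cite{MO}. For complex $(R,y)$ with $\Re R>0$, define $\rho\ge0$ by
\[
\sin^2\rho=\frac{(\Im R)^2+(\Im y)^2}{|R|^2}.
\]
Only the region $\rho<\pi/4$ will be used. Both $\rho$ and (\ref{U}) are invariant under the group $\mathcal G$ of maps $(R,y)\mapsto(tR,ty+y_0)$ with $t>0$ and $y_0\in\mathbb R$. Finally, let
\[
g(\lambda)=\arctan\sinh^2(\lambda/2).
\]
Then
\begin{equation}
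g'(\lambda)^2=M\bigl(\sinh^2(\lambda/2)\bigr),\qquad \kappa\sin g(\lambda_*)\le\sqrt{2I},\qquad g(\lambda_*)<\pi/4 . \label{g}
\end{equation}

\subsubsection{A neighbourhood of the real hyperangles}

\begin{lemma}\label{lem:start}
For each $0<\theta<g(\lambda_*)$, there is a $\lambda_1>0$ such that $U$ is holomorphic and bounded on $\{\rho<\theta\}\times\Sigma_{\lambda_1}$.
\end{lemma}

\begin{proof}
We use two classical properties of the discrete eigenfunctions of $H$. The map $t\mapsto\Psi(e^t\,\cdot)$ extends holomorphically to $|\Im t|<\pi/2$ with values in $H^2(\mathbb R^6)$ \cite{BC,CT}. Also, $e^{aR}\Psi\in L^2$ for every $a<\sqrt{2I}$ \cite{OC,CT}, and the Schr\"odinger equation then gives $e^{a\sqrt{1+R^2}}\Psi\in H^2$.

Regard $\varphi(R)=R\Psi(R\,\cdot)=\sqrt q f$ as an element of $H^1(S^5)$. The Hardy and Rellich inequalities bound $\int\|\varphi(R)\|_{H^1}^2\,dR/R$ by $C\|\Psi\|_{H^2}^2$. Dilations are translations of $\ln R$. By the first property and the Paley-Wiener theorem, $\varphi$ is therefore holomorphic and bounded in every sector $|\arg R|\le\pi/2-\omega$, $\omega>0$. By the second, $\|\varphi(R)\|_{H^1}\le Ce^{-aR}$ for real $R$.

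Apply the Phragm\'en-Lindel\"of theorem to $\varphi(R)\exp(aRe^{\pm i\omega}/\cos\omega)$ in the upper and lower halves of the sector. It gives
\[
\|f(R,\cdot)\|\le C\|\varphi(R)\|_{H^1}\le Ce^{-a(1-\tan\omega)\Re R}\qquad(|\arg R|\le\pi/4).
\]
Fix $\theta<\theta'<g(\lambda_*)$. If $\rho<\theta'$, then $|\arg R|<\theta'$ and $|\Im y|\le\sin\theta'\,\Re R$. By (\ref{g}), we may choose $a$ and $\omega$ with $a(1-\tan\omega)\ge\kappa\sin\theta'$. Thus $U$ is a bounded holomorphic $L^2(\Sigma)$-valued function on $\{\rho<\theta'\}$, and it satisfies (\ref{U}) there by analytic continuation.

Analyticity in $z$ follows by the usual method of nested domains. The fifteen generators $X$ of the rotations of $\Sigma$ commute with $\triangle_\Sigma$ and satisfy $\|XX'u\|\le\|\triangle_\Sigma u\|$ and $\|Xu\|^2\le\|u\|\,\|\triangle_\Sigma u\|$. For $0<d<\theta'$, let $N_k(d)$ be the supremum of $\|X_1\cdots X_kU\|$ over all choices of generators and over $\rho<\theta'-d$.

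By Cauchy's estimate, the derivatives in $R$ and $y$ in (\ref{U}) cost a factor $Ct^{-2}$ when the range of $\rho$ is reduced by $t$. A product of $j$ generators applied to a coefficient of (\ref{U}) is bounded by $C^{j+1}j!$. Taking $t=d/(k+2)$, we obtain $N_0\le C$, $N_1(d)\le C/d$ and
\[
N_{k+2}(d)\le C\Bigl(\frac{k+2}d\Bigr)^2\sum_{j=0}^k(Ck)^jN_{k-j}\Bigl(\frac{k+1}{k+2}\,d\Bigr).
\]
Induction now gives $N_k(d)\le C_0(Ak/d)^k$ for suitable $C_0$ and $A$. Indeed, the induction hypothesis bounds the last factor by $C_0[A(k+2)/d]^{k-j}$, so it suffices to take $A$ large enough for $k=1$ and such that $A\ge2C$ and $A^2\ge2C$.

Take $d=\theta'-\theta$. Since $\triangle_\Sigma=\sum X^2$, we have $\|U_{[j]}\|\le C_0(A'k/j)^{2k}$ for all $k$, with a constant $A'$. Optimizing $k$ shows that $\|U_{[j]}\|$ decays exponentially in $j$, uniformly on $\{\rho<\theta\}$. The first bound in (\ref{BW}) completes the proof.
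\end{proof}

\subsubsection{Extension to the full domain}

We use Zerner's theorem \cite{Zerner}, \cite[Theorem 9.4.7]{Hormander}. Let a linear differential operator have holomorphic coefficients near a point $\zeta$, and let $\Phi$ be a real $C^1$ function. Suppose that the principal symbol does not vanish at the holomorphic differential $\partial\Phi(\zeta)$. Then every holomorphic solution defined near $\zeta$ in $\{\Phi<\Phi(\zeta)\}$ extends holomorphically to a neighbourhood of $\zeta$.

\begin{proof}[Proof of Proposition \ref{prop}]
Choose $\theta$ with $g(\lambda)<\theta<g(\lambda_*)$, and $\omega>0$ with $2\omega+g(\lambda+\omega)<\theta$. Put
\[
\Phi=\sqrt{\rho^2+\omega^2}+g(\lambda(z)+\omega),\qquad D_t=\{\Phi<t\}\quad(t<\theta).
\]
On $\{\Phi<\theta\}$ we have $\rho<\theta$ and $\lambda(z)+\omega<\lambda_0$, and $\Phi$ is smooth wherever $z$ is not real.

We first check that the level sets are non-characteristic for such $z$. The holomorphic gradient of $|z|^2$ along the quadric $z\cdot z=1$ is $\bar z-|z|^2z$. Its square is $1-|z|^4=-\sinh^2\lambda(z)$, so the symbol of $\triangle_\Sigma$ at $\partial\lambda(z)$ equals $-1$. For $u=\sin^2\rho$, we have
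\[
R\,\partial_Ru=-\frac{i\Im R}{\bar R}-u,\qquad R\,\partial_yu=-\frac{i\Im y}{\bar R}.
\]
The squares of these two quantities add up to $u^2-u$. Hence $R^2[(\partial_R\rho)^2+(\partial_y\rho)^2]=-1/4$ for $\rho>0$. The principal symbol of (\ref{U}) at $\partial\Phi$ is therefore
\[
-\frac14\Bigl[g'(\lambda(z)+\omega)^2+\frac{\rho^2}{\rho^2+\omega^2}\,\frac p{q^2}\Bigr].
\]
With $\eps=\sinh^2[(\lambda(z)+\omega)/2]$, the first term in the bracket is $M(\eps)$, and $\sum|b_i|<1+2\eps$. The symbol can vanish only if $p/q^2$ is real and at most $-M(\eps)$. Lemma \ref{lem:alg} excludes this.

By Lemma \ref{lem:start}, $U$ is holomorphic and bounded on $D_t$ for $t$ slightly above $\min\Phi$. Let $t_1$ be the supremum of the values $t<\theta$ for which $U$ has a bounded holomorphic extension to $D_t$. Suppose that $t_1<\theta$. The $\mathcal G$-translates of $U$ then form a bounded subset of the Fr\'echet space of holomorphic solutions of (\ref{U}) on $D_{t_1}$.

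Let $\zeta\in\partial D_{t_1}$ have non-real $z$. For each integer $k$, consider the solutions that extend, with modulus at most $k$, to the coordinate ball of radius $1/k$ about $\zeta$. They form an absolutely convex set, which is closed by Montel's theorem. By Zerner's theorem, these sets cover the space. By Baire's theorem, one of them is a neighbourhood of zero, and so absorbs bounded sets. All translates of $U$ thus extend to one neighbourhood of $\zeta$ with a common bound. At boundary points with real $z$, Lemma \ref{lem:start} gives the same conclusion.

The closure of each $D_t$ is compact modulo $\mathcal G$, because we can normalize $|R|=1$ and $\Re y=0$. After the neighbourhoods are shrunk, the local extensions agree on overlaps by the identity theorem. Finitely many of them, together with their translates, extend $U$ boundedly to some $D_t$ with $t>t_1$. This contradiction shows that $t_1=\theta$.

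In particular, $U$ is bounded on $\{\rho<\omega\}\times\Sigma_\lambda$. For small $|\arg R|$, we may take $y=-\tfrac i2|R|\sin\omega$. This gives $|f|\le C\exp(-\tfrac12\kappa|R|\sin\omega)$.
\end{proof}

\section{Results and discussions}

Fix the spin, and let $E_1\le E_2\le\dots$ be the $S$ eigenvalues below $-Z^2/2$, with orthonormal eigenfunctions $\Psi_1,\Psi_2,\dots$. Let $E_j^{(n)}\ge E_j$ be the $j$th min-max value of the energy on $\mathcal V_n$. When it lies below $-Z^2/2$, it is an eigenvalue of the truncated coupled-channel problem. It is also the limit of the values obtained by diagonalization as the hyperradial basis is enlarged to a set that is complete in the energy norm.

\begin{theorem}\label{thm:rate}
Let $E_j<-Z^2/2$, and define $\lambda_*$ by (\ref{lstar}) with $I=-Z^2/2-E_j$. Then
\begin{equation}
\sqrt2-1\le\limsup_{n\to\infty}d_n(\Psi_j)^{1/n}\le e^{-\lambda_*},\qquad
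\limsup_{n\to\infty}\bigl(E_j^{(n)}-E_j\bigr)^{1/n}\le e^{-2\lambda_*}. \label{rates}
\end{equation}
If $E_j$ is simple, the last upper limit is at least $3-2\sqrt2$. In particular, (\ref{main}) holds for every simple level with
\begin{equation}
E_j\le-\frac{7-2\sqrt2}{8}\,Z^2=-0.5214\ldots Z^2, \label{cond}
\end{equation}
and these levels include the ground state for every $Z\ge1$.
\end{theorem}

\begin{proof}
{\it Upper bound for the wave function.} Let $\lambda<\lambda_*$. Proposition \ref{prop}, Cauchy's estimate in $R$ and (\ref{BW}) give, for real $R$,
\[
\|f_m\|+\|R\partial_Rf_m\|\le C(m+1)^3e^{-m\lambda}e^{-\delta R/2}.
\]
Insert this into (\ref{dup}) and let $\lambda\to\lambda_*$.

{\it Lower bound for the wave function.} Suppose that $d_n(\Psi_j)\le Ce^{-n\lambda}$ for some $\lambda>\lambda_0$. By (\ref{dlow}), $\int\|f_m\|^2R\,dR\le Ce^{-2m\lambda}$. For $\chi\in C_c^\infty(0,\infty)$, put
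\begin{align*}
G_1(b)&=\int\chi\,\bigl[p\,(R^2\partial_R^2+3R\partial_R-\kappa^2R^2)f-q^2\,Tf\bigr]dR,\\
G_2(b)&=2v\int\chi\,Rf\,dR .
\end{align*}
We integrate by parts in $R$ and expand $f$ in shells. By the first bound in (\ref{BW}), $G_1$ and $G_2$ extend holomorphically to $B_\lambda$. Equation (\ref{SE}) says that $G_1=\sqrt q\,G_2$ on the triangle, so $G_1^2=qG_2^2$ throughout $B_\lambda$.

This domain contains the simple zero $b^*$ of $q$. Unless $G_2\equiv0$, the left side vanishes to even order at $b^*$ and the right side to odd order. Hence $G_2\equiv0$ for every $\chi$. Since $v\not\equiv0$, we get $f=0$, a contradiction. As $e^{-\lambda_0}=\sqrt2-1$, the first part of (\ref{rates}) is proved.

{\it Upper bound for the energy.} The remaining steps are standard Rayleigh-Ritz estimates, with matrix elements of $H$ understood as quadratic forms. Let $\Pi$ be the $H^1$-orthogonal projection onto $\mathcal V_n$, and let $\bar d_n=\max_{i\le j}d_n(\Psi_i)$. Take a normalized $u$ in the span of $\Psi_1,\dots,\Psi_j$, and put $A=\langle u,(E_j-H)u\rangle\ge0$. Then $\|(H-E_j)u\|_{L^2}^2\le(E_j-E_1)A$, so
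\[
\langle\Pi u,(H-E_j)\Pi u\rangle\le-A+C\sqrt A\,\bar d_n+C\bar d_n^{\,2}\le C'\bar d_n^{\,2}.
\]
The min-max principle gives $E_j^{(n)}-E_j\le C\bar d_n^{\,2}$ for large $n$. Lower levels have values of $\lambda_*$ at least as large as that of $E_j$, so the second part of (\ref{rates}) follows.

{\it Lower bound for the energy.} Let $E_j$ be simple, and put $\Delta_n=E_j^{(n)}-E_j$. Write the corresponding normalized eigenvector in $\mathcal V_n$ as $u_n=\sum_{i\le j}c_i\Psi_i+u^\perp$, with $u^\perp$ orthogonal to $\Psi_1,\dots,\Psi_j$ in $L^2$. The spectral gap above $E_j$ gives
\[
\|u^\perp\|_{H^1}^2\le C\Delta_n+C\sum_{i<j}|c_i|^2 .
\]
For $i<j$, testing the equation for $u_n$ against $\Pi\Psi_i$ yields
\[
\bigl|(E_i-E_j^{(n)})c_i\bigr|=\bigl|\langle(1-\Pi)\Psi_i,(H-E_j^{(n)})u_n\rangle\bigr|\le C\bar d_n\bigl(\|u_n-c_j\Psi_j\|_{H^1}+\Delta_n\bigr).
\]
Since $\bar d_n\to0$, these two inequalities imply $\|u_n-c_j\Psi_j\|_{H^1}^2\le C\Delta_n$ for large $n$, and $|c_j|\to1$. Thus $\Delta_n\ge C^{-1}d_n(\Psi_j)^2$. The lower bound follows from $(\sqrt2-1)^2=3-2\sqrt2$.

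{\it Ground states.} Condition (\ref{cond}) is equivalent to $\sqrt{2I}/Z\ge\eps_0$, that is, to $\lambda_*=\lambda_0$. The ground state is simple. After scaling, $H/Z^2$ depends on $Z$ only through the repulsion $1/(Zr_3)$, so $E_1/Z^2$ does not increase with $Z$. For $Z=1$, the variational bound $E_1<-0.527$ is well known \cite{Pekeris,Source}.
\end{proof}

Since $n\sim2\sqrt N$ and $4\ln(1+\sqrt2)>3.52$, the ground state error with $N$ channels is $O(e^{-3.52\sqrt N})$. By comparison, a basis containing the pairs $(l,l)$ with $l\le l_{\max}$ has more than $l_{\max}$ channels. The partial wave law \cite{Hill,Goddard} then prevents its error from decreasing faster than $N^{-3}$, whatever functions of the hyperangle are used. This limitation applies both to hyperspherical harmonics and to the sturmians of \cite{Source}.

The known variational energies show that the $2\,^1S$ and $2\,^3S$ levels of helium also satisfy (\ref{cond}). For more weakly bound states, the second entry of (\ref{lstar}) takes over. Its meaning is seen from the asymptotic factor $\exp(-Zr_1-\sqrt{2I}\,r_2)$, which ceases to decay when $r_1/r_2=-\sqrt{2I}/Z$. This ratio is attained at $b=(1+\eps,0,-\eps)$ with $\eps=\sqrt{2I}/Z$, a boundary point of $B_{\lambda_*}$. We therefore expect (\ref{rates}) to be sharp for these states too, but we have not proved it.

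Schwartz \cite{Schwartz} fitted ratios between $0.13$ and $0.16$ per order to his helium energies, with a basis that also contains polynomials in ratios of distances. These values are close to (\ref{main}). His radial variable and truncation differ from ours, however, and Theorem \ref{thm:rate} does not cover his calculation.

\section{Conclusion and perspective}

A hyperangular Sturm-Liouville problem with a positive weight can contain all three Coulomb singularities and still be solvable in closed form. Its eigenfunctions have no adjustable parameter. They replace the algebraic convergence of the earlier sturmian basis by geometric convergence in the number of shells. For the ground states of the helium isoelectronic sequence, the ratio is exactly $3-2\sqrt2$, and it is fixed by the complex configurations with $r_1^2+r_2^2=0$.

Our results concern the hyperangular truncation for bound $S$ states. They are asymptotic, and we make no claim about the accuracy at a given finite basis size. Higher angular momenta, resonances and Tan's conjecture for his different basis are not treated here.

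\section{Appendix}

We prove Lemma \ref{lem:alg}. The symbols introduced below are local to this appendix. Put
\[
\gamma=1+2\eps,\qquad c=b_3=a+ih,\qquad r=|c|,\qquad \ell=|1-c|,\qquad P=b_1b_2 .
\]
Then $p=(1-c)(c+P)$ and $q=1+c^2-2P$. Since $1\le r+\ell<\gamma$ and $|r-\ell|\le1$, we can write
\[
r=\sigma+\tau,\qquad \ell=1+\sigma-\tau,\qquad 0\le\sigma<\eps,\quad 0\le\tau\le1 .
\]
Set $\delta=\eps-\sigma>0$ and $e=\sigma(1+\sigma)\le1/4$. Then
\[
a=(1+2\sigma)\tau-\sigma,\quad h^2=4e\tau(1-\tau),\quad D:=\tfrac14[(\gamma-r)^2-\ell^2]=\delta(1+\eps-\tau).
\]
The parallelogram law gives $2(|b_1|+|b_2|)^2=\ell^2+|(1-c)^2-4P|+4|P|$, and $|b_1|+|b_2|<\gamma-r$. So $P$ lies inside the ellipse with foci $0$ and $(1-c)^2/4$ and semi-axes $\ell^2/8+D$ and $(\gamma-r)\sqrt D/2$. Consequently,
\begin{equation}
\bigl|P-\tfrac18(1-c)^2\bigr|<\tfrac18\ell^2+D,\qquad
\min_{0\le t\le1}\bigl|P-\tfrac t4(1-c)^2\bigr|\le\tfrac12(\gamma-r)\sqrt D . \label{ell}
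\end{equation}

\paragraph{Step 1: $\Re(p+Mq^2)>0$ for $M=M(\eps)$.}
Let $q_0=1+\eps^2$ and $k=2Mq_0$. Then $\eps\le M\le\eps(1+\eps)\le1/4$ and $2M\le k\le1/2$. The inequality $\Re q^2\ge2q_0\Re q-q_0^2-(\Im q)^2$ gives
\begin{equation}
\Re(p+Mq^2)\ge(1-2k)V+kW-\Re(cP)-M(\Im q)^2, \label{four}
\end{equation}
where $V=\Re[c(1-c)+P]+\eps(1+\eps)$ and $W=(1+\eps)^2-\Re[(1-c)^2]$. We estimate the four terms in turn.

We have $\Re[c(1-c)]=-e+(1+8e)\tau(1-\tau)$ and $\Re[(1-c)^2]=\ell^2-2h^2$. By (\ref{ell}), $\Re P\ge-h^2/4-D$. Hence
\[
V\ge\delta r+(1+7e)\tau(1-\tau),\qquad W=\delta(2+\eps+\sigma)+\tau[2+2\sigma-\tau+8e(1-\tau)].
\]

Next, $(\Re\sqrt c)^2=(1+\sigma)\tau$ and $(\Im\sqrt c)^2=\sigma(1-\tau)$. The first bound in (\ref{ell}) gives
\begin{align*}
\Re(cP)&\le rD+\tfrac14\bigl(\Re[\sqrt c\,(1-c)]\bigr)^2\\
&=rD+\tfrac14(1+\sigma)\tau\,[(1+3\sigma)(1-\tau)-\sigma\tau]^2\le rD+\tau(1-\tau+2k\sigma).
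\end{align*}
The last step uses the convexity of the square, $(1+\sigma)(1+3\sigma)^2<4$ and $\sigma\le k$.

For $0\le t\le1$, we have $\Im[c^2-t(1-c)^2/2]=h[2a+t(1-a)]$. The last bracket lies between $2a$ and $1+a$, so its modulus is at most $1+\gamma\tau$. The second bound in (\ref{ell}) gives $|\Im q|\le(1+\gamma\tau)|h|+(\gamma-r)\sqrt D$. Apply the Cauchy-Schwarz inequality with the weights $(1+\gamma\tau)/3$ and $(2-\gamma\tau)/3$. Since $2(1+\eps-\tau)\le(1+\eps)(2-\gamma\tau)$, we get
\[
(\Im q)^2\le3(1+\gamma\tau)h^2+\tfrac32(1+\eps)(\gamma-r)^2\delta .
\]

With $\nu=\tfrac32M(1+\eps)<\tfrac12$, the right side of (\ref{four}) is therefore at least $\delta A_1+\tau A_2$, where
\begin{align*}
A_1&=(1-\nu)r^2-(\eps+\sigma+2k-2\nu\gamma)\,r+k(2+\eps+\sigma)-\nu\gamma^2,\\
A_2&=k\tau+e(1-\tau)(7-6k-12M-12M\gamma\tau).
\end{align*}
From $\sigma\le\eps\le M$ and $\gamma^2\le2$, we obtain
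\[
A_1\ge\tfrac12r^2-3M(1-3\eps)r+M(1-\eps)\ge M\bigl[1-\eps-\tfrac92M(1-3\eps)^2\bigr]>0,
\]
because $M(1-3\eps)^2\le\eps(1-3\eps)\le1/12$. From $k\ge8Me$ and $7-6k-12M\ge1\ge4M$, we obtain
\[
A_2\ge4Me\,[1+\tau-3\sqrt2\,\tau(1-\tau)]\ge0,
\]
because the quadratic in brackets has negative discriminant. This proves Step 1.

\paragraph{Step 2: $\Re q>0$.}
The hypothesis on $b$ remains true when $\eps$ is increased, so we may use (\ref{ell}) with $\gamma=\sqrt2$. It gives
\begin{equation}
|q-q_c|<\varrho,\qquad 4q_c=3+2c+3c^2,\qquad 4\varrho=3+2a-4\sqrt2\,r+r^2 . \label{disc}
\end{equation}
Therefore
\[
\Re q>d:=\Re q_c-\varrho=\sqrt2\,r+\tfrac12a^2-h^2\ge r(\sqrt2-r)\ge0 .
\]

\paragraph{Step 3: larger values of $M'$.}
The function $M$ increases on $(0,\eps_0]$, so Step 1 covers $M(\eps)\le M'\le M(\eps_0)$. Suppose that $p=-M'q^2$ with $M'>M(\eps_0)$. Step 1, applied with $\eps_0$, forces $\Re q^2<0$. After conjugating $b$ if necessary, we have $q=\alpha+i\beta$ with $\beta>\alpha>0$.

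We first bound $r$. By (\ref{disc}), $\Re q_c-\Im q_c<\sqrt2\,\varrho$. With $K=a^2-h^2-2ah$, this reads
\[
8r-(2\sqrt2-2)a-2h-\sqrt2\,r^2+3K<3\sqrt2-3<1.243 .
\]
The first three terms add up to at least $5.83\,r$. Moreover, $K\ge-\sqrt2\,r^2$ and $K\ge-2h^2\ge-1/2$. On $0.31\le r\le0.6$, the left side is thus at least $5.83r-5.66r^2>1.26$. On $0.6\le r\le1.21$, it is at least $5.83r-1.42r^2-1.5>1.48$. Both bounds are concave in $r$, so it suffices to check them at the endpoints. Since $r\le1+\eps_0<1.21$, we conclude that $r<0.31$.

Let $J=(1-c)(1+c)^2$, so that $2p=J-(1-c)q$. Multiplying $p=-M'q^2$ by $2\bar q$ and taking real parts gives
\begin{equation}
(1-a)|q|^2=\alpha(\Re J+2|p|)+\beta\Im J . \label{id}
\end{equation}
On the other hand, $|q_c|^2-\varrho^2=2d(\varrho+\Im q_c)+(d-\Im q_c)^2\ge2d\beta$. So (\ref{disc}) implies
\begin{equation}
|q|^2<2\alpha\Re q_c+2\beta\Im q_c-2d\beta . \label{in}
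\end{equation}
Direct expansion shows that
\begin{align*}
\Re J-2(1-a)\Re q_c&=-\tfrac12(1-a)^3+\tfrac12(5+3a)h^2,\\
\Im J-2(1-a)\Im q_c&=h(h^2-4a).
\end{align*}
Combining (\ref{id}) and (\ref{in}) with $|p|\ge(1-a)|x_1x_2|$, we find
\begin{equation}
\alpha\,\Gamma_1+\beta\,\Gamma_2<0, \label{contra}
\end{equation}
where
\[
\Gamma_1=2|x_1x_2|-\frac{(1-a)^2}2+\frac{(5+3a)h^2}{2(1-a)},\qquad \Gamma_2=2d+\frac{h(h^2-4a)}{1-a}.
\]

For $r<0.31$,
\[
\Gamma_2\ge r\Bigl[2\sqrt2-2r-\frac{2r+r^2}{1-r}\Bigr]\ge0 .
\]
Since $2x_1x_2=(1+c)^2-q$ and $\beta>\alpha$, we also have $2|x_1x_2|\ge(1+2a-2h+K)/\sqrt2$. Dropping a positive multiple of $a^2$, we obtain
\[
\Gamma_1+\Gamma_2\ge\Bigl[\frac{\sqrt2-1}2-1.7h^2\Bigr]+\Bigl[L-\Bigl(\sqrt2+\frac4{1-a}\Bigr)ah\Bigr],
\]
where $L=2\sqrt2\,r+(1+\sqrt2)a-\sqrt2\,h$. The first bracket is positive because $|h|<0.31$. The second is nonnegative in each of the following cases.
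\begin{itemize}
\item If $ah\le0$, it is at least $L$, and $L\ge0$ because $(1+\sqrt2)^2+2<8$.
\item If $a,h>0$, then $L\ge2.41a$, while the subtracted term is at most $2.24a$.
\item If $a,h<0$, then $L\ge(2\sqrt2-1)|h|\ge1.82|h|$, while the subtracted term is at most $1.68|h|$.
\end{itemize}
Hence $\alpha\Gamma_1+\beta\Gamma_2=\alpha(\Gamma_1+\Gamma_2)+(\beta-\alpha)\Gamma_2>0$. This contradicts (\ref{contra}) and proves Lemma \ref{lem:alg}. \qed

\end{document}
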